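\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\db}{\bar{\partial}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{The K\"unneth formula for DGBV algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A DGBV (differential Gerstenhaber-Batalin-Vilkovisky) algebra with the
$\partial\db$-property and a nondegenerate integral determines a formal
Frobenius manifold. In 1997 Barannikov and Kontsevich predicted that this
construction turns the tensor product of algebras into the tensor product of
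Frobenius manifolds. We prove their prediction. The formula already holds for
cochains, and it extends to commutative $BV_\infty$ algebras with any splitting
of the Hodge filtration. As applications, we express the genus zero $B$-model of
a compact K\"ahler manifold with trivial canonical bundle through its
Beauville-Bogomolov factors, and we obtain a Thom-Sebastiani theorem for
Landau-Ginzburg models with compact critical set.
\end{abstract}

\maketitle

Two quantum field theories can be run side by side. For sigma models this means
that the targets $X$ and $X'$ are replaced by $X\times X'$. The states of the new
theory form a tensor product $H\otimes H'$. Its deformations go far beyond those
of the two factors, since one may perturb by a product of two fields, one from
each side. In a topological theory the deformations form a Frobenius manifold, so
one needs a rule that makes a Frobenius manifold on $H\otimes H'$ out of
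Frobenius manifolds on $H$ and $H'$. Kontsevich and Manin
\cite{Kon-Man1, Kon-Man2} found this rule, and Kaufmann \cite{Kau} developed it.
One lifts the Taylor coefficients of the two potentials to cohomology classes on
the moduli spaces $\Mb_{0,n}$ of stable rational curves, multiplies these
classes, and integrates.

On the $A$ side of mirror symmetry the rule gives the right answer: it computes
the quantum cohomology of a product \cite{Kon-Man2, Beh}. On the $B$ side,
Barannikov and Kontsevich \cite{Bar-Kon}, building on Kodaira-Spencer gravity
\cite{Ber-Cec-Oog-Vaf}, attached a Frobenius manifold to a Calabi-Yau manifold,
and more generally to a DGBV algebra satisfying the $\partial\db$-lemma; see also
Manin \cite{Man}. They pointed out that such algebras can be tensored, and stated
the expectation that the Frobenius manifold of $A\otimes A'$ is the tensor
product of those of $A$ and $A'$. The corresponding statement for sums of
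isolated singularities was proved in \cite{Man} by using semisimplicity. This
tool is not available for a Calabi-Yau manifold, whose Frobenius manifold is not
semisimple. The Maurer-Cartan equation does not give the answer directly either.
Solutions for $A$ and $A'$ can be added, but their sums only reach the directions
$H\otimes 1+1\otimes H'$.

We prove the expectation of Barannikov and Kontsevich in full (see
\emph{Theorem \ref{thm:BK}}). It is a case of a K\"unneth formula which needs
neither an integral nor the $\partial\db$-lemma, and which holds before passing
to cohomology (\emph{Theorem \ref{thm:general}}). The geometric consequences are
\emph{Theorems \ref{thm:product}, \ref{thm:BB}} and \emph{\ref{thm:LG}}.

The closest earlier work relates DGBV algebras to $\Mb_{0,n}$. Losev and Shadrin
\cite{Los-Sha} interpreted the tree sums of \cite{Ber-Cec-Oog-Vaf} by forms on
moduli spaces. Dotsenko, Shadrin and Vallette \cite{Dot-Sha-Val}, and Khoroshkin,
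Markarian and Shadrin \cite{Kho-Mar-Sha}, used Givental's group action \cite{Giv}
to pass from a trivialization of the BV operator to a hypercommutative algebra.
Drummond-Cole \cite{Dru} gave a topological form of this passage. We have not
found the K\"unneth formula in these papers or elsewhere, but we take from
\cite{Dot-Sha-Val, Kho-Mar-Sha} the idea of letting Givental's action move the
commutative product of $A$. The resulting flow respects tensor products by the
projection formula. The main work is to identify what the flow induces on
cohomology with the structure of \cite{Bar-Kon}, for \emph{every}
trivialization. This freedom is needed because the tensor product of the
trivializations given by Green operators is not the one given by the Green
operator of the tensor product. The identification goes through Barannikov's
period map \cite{Bar}. We prove what we use about the flow, since our algebras
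are infinite dimensional and carry no invertible pairing.

\section{Deformations of commutative algebras over $\Mb_{0,n}$}
\label{sec:flow}

We work over a field $\bk$ of characteristic zero. Vector spaces are
$\mathbb{Z}_2$-graded and may be infinite dimensional, and the Koszul sign rule
is understood.

Label the marked points of $\Mb_{0,n+1}$ by $0,1,\dots,n$, and let $\psi_i$ be
the cotangent classes. A subset $S\subset\{1,\dots,n\}$ with $2\le |S|\le n-1$
determines a boundary divisor $D_S$, the image of the embedding
$$\iota_S:\Mb_{0,|S|+1}\times\Mb_{0,n-|S|+2}\to\Mb_{0,n+1}.$$
The first, or \emph{inner}, factor carries the points of $S$ and the node, which
serves as its point $0$. The \emph{outer} factor carries the node and the
remaining points. Let $\psi_\circ$ and $\psi_\bullet$ be the cotangent classes at
the node on the inner and outer factors. We use the following standard facts; see
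\cite{Kee} for the first two and \cite{Lee-Pan} for the third.
\begin{itemize}
\item[(a)] The cohomology of $\Mb_{0,n+1}$ is even, and the closed boundary
strata, including the whole space, span its homology.
\item[(b)] For $S\ne T$, the divisors $D_S$ and $D_T$ meet only if $S$ and $T$
are nested or disjoint, and then they meet transversally. The normal bundle of
$D_S$ has first Chern class $-\psi_\circ-\psi_\bullet$, and
$\iota_S^*\psi_i=\psi_i$.
\item[(c)] We have $\psi_0+\psi_1=\sum_{S\ni 1}[D_S]$.
\end{itemize}

\begin{definition}
A \emph{hypercommutative structure} on a vector space $V$ is a sequence of even,
$S_n$-equivariant linear maps
$$m_n:V^{\otimes n}\to H^*(\Mb_{0,n+1})\otimes V,\qquad n\ge 2,$$
such that for all $S$,
\begin{equation}\label{eqn:split}
\iota_S^*m_n=m\circ_S m .
\end{equation}
Here $m\circ_S m$ applies $m_{|S|}$, on the inner factor, to the arguments indexed
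by $S$. It then feeds the result and the other arguments into $m_{n-|S|+1}$, on
the outer factor. The maps $\mu_n=\int m_n:V^{\otimes n}\to V$ are the
\emph{primary operations}. The \emph{tensor product} of structures $m$ on $V$ and
$m'$ on $V'$ is the structure
$$(m\otimes m')_n(v_1\otimes v_1',\dots,v_n\otimes v_n')
=\pm\, m_n(v_1,\dots,v_n)\cup m_n'(v_1',\dots,v_n')$$
on $V\otimes V'$.
\end{definition}

\begin{lemma}\label{lm:primary}
A hypercommutative structure is determined by its primary operations. An operator
on $V$ which is a derivation of every $\mu_n$ is a derivation of every $m_n$.
\end{lemma}

\begin{proof}
By (\ref{eqn:split}), the integral of $m_n$ over a boundary stratum is a
composition of primary operations. Both statements now follow from (a).
\end{proof}

Let $A$ be a graded commutative associative algebra with unit. The maps
$m_n^0(a_1,\dots,a_n)=1\otimes a_1\cdots a_n$ form a hypercommutative structure.
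We deform it by means of an even element $K(z)\in z\End(A)[[z]]$. Put
$$E(x,y)=\frac{K(x)-K(-y)}{x+y}\in\End(A)[[x,y]].$$
For a sequence $m$ of equivariant maps, let $m\circ^E_S m$ be defined like
$m\circ_S m$, with $E(\psi_\circ,\psi_\bullet)$ applied to the output of the
inner map. Set
\begin{equation}\label{eqn:field}
(\widehat{K}m)_n=K(\psi_0)\circ m_n-\sum_{i=1}^n m_n\circ_i K(-\psi_i)
-\sum_S\iota_{S*}(m\circ^E_S m),
\end{equation}
where $\circ_i$ means that the operator acts on the $i$-th argument. This is the
infinitesimal Givental action, in the form used in
\cite{Dot-Sha-Val, Kho-Mar-Sha}.

Every term of (\ref{eqn:field}) raises the degree in $H^*(\Mb_{0,n+1})$. So the
equation
$$\partial_s m^s=\widehat{K}m^s,$$
with initial value $m^0$, can be solved one degree at a time. The solution is
unique, it is equivariant, and each $m_n^s$ is a polynomial in $s$. We write
$m^K$ for its value at $s=1$.

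\begin{proposition}\label{prop:split}
The maps $m^s_n$ form a hypercommutative structure.
\end{proposition}

\begin{proof}
Write $m=m^s$, and suppose that (\ref{eqn:split}) holds modulo $s^j$ for all $n$
and $S$. This is so for $j=1$. Fix a subset $T$ and pull (\ref{eqn:field}) back
by $\iota_T$, working modulo $s^j$. We compare the result with
\begin{equation}\label{eqn:leibniz}
(\widehat{K}m)\circ_T m+m\circ_T(\widehat{K}m).
\end{equation}
The terms containing $K(\psi_0)$ and $K(-\psi_i)$ give the terms of
(\ref{eqn:leibniz}) at the original marked points. By (b), the terms with
$S\subsetneq T$ give the boundary terms of the inner factor. Those with
$S\supsetneq T$ or $S\cap T=\emptyset$ give the boundary terms of the outer
factor. Each boundary divisor of either factor occurs exactly once in this way,
and the other terms with $S\ne T$ restrict to zero. Finally, the term $S=T$ gives
$m\circ_T m$ with the operator
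$$(\psi_\circ+\psi_\bullet)E(\psi_\circ,\psi_\bullet)
=K(\psi_\circ)-K(-\psi_\bullet)$$
inserted at the node. These are the two remaining terms of (\ref{eqn:leibniz}).

Thus $\partial_s(\iota_T^*m_n-m\circ_T m)$ vanishes modulo $s^j$. Hence
(\ref{eqn:split}) holds modulo $s^{j+1}$, and we conclude by induction.
\end{proof}

\begin{proposition}\label{prop:tensor}
Let $(A,K)$ and $(A',K')$ be two pairs as above. Then on $A\otimes A'$,
$$m^{K\otimes 1+1\otimes K'}=m^K\otimes m^{K'}.$$
\end{proposition}

\begin{proof}
Let $m$ and $m'$ be the two flows at time $s$, and put $M=m\otimes m'$. The
projection formula and Proposition \ref{prop:split} for $m'$ give
$$\iota_{S*}(m\circ_S^E m)\cup m_n'
=\iota_{S*}\big((m\circ_S^E m)\cup(m'\circ_S m')\big)
=\iota_{S*}(M\circ_S^{E\otimes 1}M).$$
The terms with $\psi$-classes pass through the cup product as they stand. So
$(\widehat{K}m)\otimes m'=\widehat{K\otimes 1}\,M$, and likewise
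$m\otimes(\widehat{K'}m')=\widehat{1\otimes K'}\,M$. As (\ref{eqn:field}) is
linear in $K$, the family $M$ solves the equation of the flow for
$K\otimes 1+1\otimes K'$. Its initial value comes from the product of
$A\otimes A'$, and the solution is unique.
\end{proof}

We next compute the generating function of $m^K$. From now on $\Lambda$ denotes a
finite dimensional graded commutative local $\bk$-algebra with residue field
$\bk$ and maximal ideal $\fm$. A \emph{formal map} on $V$ is a series
$f(t)=\sum f_n(t,\dots,t)/n!$ with $f_n$ even, symmetric and multilinear. It can
be evaluated on even elements $t\in V\otimes\fm$, and it is determined by these
values as $\Lambda$ varies. Its derivative in the direction $X$ is
$\partial_Xf=\sum f_{n+1}(X,t,\dots,t)/n!$. When $f$ takes values in Laurent
series in $z$, the order of the pole of $f_n$ will be bounded in terms of $n$, and
we extend $\partial_X f$ to directions $X\in V[[z]]\otimes\Lambda$ by linearity
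over $\bk[[z]]$.

The \emph{$J$-function} of a hypercommutative structure $m$ on a space with a
distinguished vector $1$ is
$$J_m(t)=z+t+\sum_{n\ge 2}\frac{1}{n!}\int_{\Mb_{0,n+1}}
\frac{m_n(t,\dots,t)}{z-\psi_0}.$$
Here $z$ stands for $z\cdot 1$ and $(z-\psi_0)^{-1}=\sum_j\psi_0^jz^{-j-1}$. The
coefficient of $z^{-1}$ is $\sum\mu_n(t,\dots,t)/n!$, so $J_m$ determines $m$ by
Lemma \ref{lm:primary}. Since $\int\psi_0^{n-2}=1$, we have
$J_{m^0}(t)=ze^{t/z}$. The next statement is the counterpart, in our setting, of
Givental's description of his action on Lagrangian cones \cite{Giv}.

\begin{proposition}\label{prop:cone}
Assume that $K(z)1=0$, and put $R=e^{K(z)}$. Then there is a formal map $\varphi$
from $A$ to $A[[z]]$, without constant term, such that
$$J_{m^K}(t)=R\big(ze^{\varphi(t)/z}\big).$$
\end{proposition}

\begin{proof}
Write $m=m^s$ and $J=J_m$. For $v(x)\in A[[x]]\otimes\Lambda$ define
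\begin{align*}
N(v)&=\sum_{k\ge 1}\frac{1}{k!}\int
\frac{m_{k+1}(v(\psi_1),t,\dots,t)}{z-\psi_0},\\
w(v)&=\sum_{k\ge 1}\frac{1}{k!}\int m_{k+1}(v(\psi_1),t,\dots,t),
\end{align*}
and put $W(v)=v(-z)+N(v)$. The proof has three steps.

\smallskip
\noindent\emph{Step 1. Each $W(v)$ equals $\partial_XJ$ for some
$X\in A[[z]]\otimes\Lambda$.}
If $v$ does not depend on $x$, then $W(v)=\partial_vJ$. In $N(xv)$, replace the
extra factor $\psi_1$ by $-\psi_0+\sum_{S\ni1}[D_S]$, using (c). Since
$-\psi_0/(z-\psi_0)=1-z/(z-\psi_0)$, the first term contributes $w(v)-zN(v)$. By
Proposition \ref{prop:split}, the boundary divisors contribute $N(w(v))$.
Therefore
$$W(xv)=-zW(v)+\partial_{w(v)}J .$$
For $v=\sum v_lx^l$, iteration gives $W(v)=\partial_XJ$ with
$$X=\sum_{l\ge 0}\Big((-z)^lv_l+\sum_{j<l}(-z)^{l-1-j}w(x^jv_l)\Big).$$
For dimension reasons $w(x^jv_l)$ has order greater than $j$ in $t$. So this sum
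converges $z$-adically.

\smallskip
\noindent\emph{Step 2. We have $\partial_sJ=K(z)J+\partial_XJ$ for a formal map
$X$ with values in $A[[z]]$.}
Insert (\ref{eqn:field}) into the definition of $J$, and put
$$u(x)=\sum_{n\ge 2}\frac{1}{n!}\int E(\psi_0,x)\,m_n(t,\dots,t).$$
The identity
$$\frac{K(\psi_0)}{z-\psi_0}=\frac{K(z)}{z-\psi_0}-E(\psi_0,-z)$$
shows that the first term of (\ref{eqn:field}) contributes
$K(z)(J-z-t)-u(-z)$. The second term contributes $-N(K(-x)t)$. In the third term
$\psi_0$ restricts to the outer factor, and integration over the inner factor
produces $u$. So this term contributes $-N(u)$. Adding up and using $K(z)1=0$, we
get
$$\partial_sJ=K(z)J+W(v),\qquad v(x)=-K(-x)t-u(x).$$
Now apply Step 1.

\smallskip
\noindent\emph{Step 3. Conclusion.}
Put $y=e^{-sK(z)}J$. Then $y=z$ at $t=0$, and Step 2 says that
$\partial_sy=\partial_Xy$. By the chain rule, the formal map
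$\varphi=z\log(y/z)$, with values in $A((z))$, satisfies
$\partial_s\varphi=\partial_X\varphi$. Expand $\varphi=\sum s^j\varphi^{(j)}$ and
$X=\sum s^jX^{(j)}$. Then
$$\varphi^{(0)}=t,\qquad
(j+1)\varphi^{(j+1)}=\sum_{i=0}^j\partial_{X^{(i)}}\varphi^{(j-i)} .$$
By induction, no $\varphi^{(j)}$ contains a negative power of $z$. In each order
in $t$ and $z$, the map $\varphi$ is a polynomial in $s$. We may therefore set
$s=1$, and the proposition follows.
\end{proof}

\section{Splittings and period maps}
\label{sec:period}

We now bring in a differential. The following notion is due to Kravchenko
\cite{Kra}.

\begin{definition}
A \emph{commutative $BV_\infty$ algebra} is a graded commutative associative
algebra $A$ with unit, together with an operator
$$D=\Delta_0+z\Delta_1+z^2\Delta_2+\cdots$$
such that $D^2=0$ and $D1=0$, where $\Delta_k$ is an odd differential operator of
order at most $k+1$. We write $\delta$ for the derivation $\Delta_0$, and
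$H=H(A,\delta)$. A \emph{splitting} is an even linear map
$\sigma:H\to H(A[[z]],D)$ which is a right inverse of reduction modulo $z$ and
satisfies $\sigma[1]=[1]$.
\end{definition}

We always assume that $H$ is finite dimensional and nonzero, so that $[1]\neq 0$.
The condition $\sigma[1]=[1]$ is only a normalization. Suppose that a right
inverse $\sigma$ sends $[1]$ to the class of a cocycle $\zeta\in 1+zA[[z]]$. Then
$\zeta^{-1}D\zeta$ is a $BV_\infty$ operator with the same $\delta$, and
$\zeta^{-1}\sigma$ is a splitting for it. This change commutes with tensor
products.

\begin{lemma}\label{lm:trivial}
For every splitting $\sigma$ there is an even $R\in 1+z\End(A)[[z]]$ such that
\begin{equation}\label{eqn:R}
RD=\delta R,\qquad R1=1,\qquad R_*\sigma(h)=h\quad\text{for all } h\in H.
\end{equation}
\end{lemma}

\begin{proof}
Choose a graded decomposition $A=H_0\oplus C\oplus\delta C$, where $C$ is a
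complement of $\Ker\delta$, and $H_0$ is a space of cocycles which contains $1$
and maps isomorphically to $H$. Take a homogeneous basis of $H_0$ containing $1$.
For each basis vector $h$, represent $\sigma[h]$ by a $D$-cocycle $Qh$ with
constant term $h$. This can be arranged by subtracting a $D$-coboundary, and we
take $Q1=1$. For $c\in C$, put $Qc=c$ and $Q\delta c=Dc$. Then $Q\equiv 1$ modulo
$z$, and $DQ=Q\delta$. Take $R=Q^{-1}$.
\end{proof}

Fix $\sigma$ and an operator $R$ satisfying (\ref{eqn:R}). The lemma shows that
$\sigma$ extends to a $\bk((z))$-linear isomorphism $H((z))\to H(A((z)),D)$ with
inverse $R_*$. The operator $K=\log R$ satisfies $K(z)1=0$, so
\S\ref{sec:flow} provides a hypercommutative structure $m^K$ on $A$.

For an even element $\varphi\in A[[z]]\otimes\fm$ we have
\begin{equation}\label{eqn:curv}
D(ze^{\varphi/z})=\kappa(\varphi)e^{\varphi/z},\qquad
\kappa(\varphi)=\sum_{j\ge 1}\frac{z^{1-j}}{j!}
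[\cdots[[D,\varphi],\varphi],\cdots,\varphi](1),
\end{equation}
where the $j$-th term contains $j$ commutators. These kill $\Delta_k$ for
$k<j-1$. Hence $\kappa(\varphi)$ lies in $A[[z]]\otimes\fm$. We call $\varphi$ a
\emph{Maurer-Cartan element} if $\kappa(\varphi)=0$. Following Barannikov
\cite{Bar}, we define its \emph{period} to be
$$P(\varphi)=\sigma^{-1}[ze^{\varphi/z}]\in H((z))\otimes\Lambda .$$
We say that $\varphi$ has \emph{flat coordinate} $\tau\in H\otimes\fm$ if
$P(\varphi)-z-\tau$ contains only negative powers of $z$. Both notions depend on
$\sigma$ but not on $R$.

\begin{lemma}\label{lm:graph}
For each even $u\in A[[z]]\otimes\fm$ there is a unique even
$\varphi\in A[[z]]\otimes\fm$ such that
$$Y(u):=R(ze^{\varphi/z})$$
is the sum of $z+u$ and terms with negative powers of $z$. The map $Y$ has the
following properties.
\begin{itemize}
\item[(i)] If $t\in A\otimes\fm$ is even, then $Y(t)=J_{m^K}(t)$.
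\item[(ii)] If $\epsilon$ is an odd parameter, then
$Y(u+\epsilon\,\delta u)=Y(u)+\epsilon\,\delta Y(u)$.
\item[(iii)] If $\delta u=0$, then $\delta Y(u)=0$, and $Y(u+\delta b)-Y(u)$ is
$\delta$-exact for every odd $b\in A[[z]]\otimes\fm$.
\end{itemize}
\end{lemma}

\begin{proof}
The condition on $\varphi$ has the form
$$R\varphi+(\text{terms at least quadratic in }\varphi)=u .$$
As $R$ is invertible and $\fm$ is nilpotent, it has a unique solution, which is
found by finitely many iterations. In particular $Y(u)$ depends polynomially on
$u$. Part (i) follows from uniqueness and Proposition \ref{prop:cone}.

For (ii), we use (\ref{eqn:R}) and (\ref{eqn:curv}) to write
$$Y(u)+\epsilon\,\delta Y(u)=R\big((1+\epsilon D)ze^{\varphi/z}\big)
=R\big(ze^{(\varphi+\epsilon\kappa(\varphi))/z}\big).$$
The part of the left side without negative powers of $z$ is
$z+u+\epsilon\,\delta u$. So (ii) follows from uniqueness over
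$\Lambda[\epsilon]$.

The first claim of (iii) is a special case of (ii). For the second, put
$u_\lambda=u+\lambda\,\delta b$ with $\lambda\in\bk$. Let $\eta$ be another odd
parameter, and write $Y(u_\lambda+\eta b)=Y(u_\lambda)+\eta G_\lambda$. Apply
(ii) to $u_\lambda+\eta b$, whose differential is $-\eta\,\delta b$. Comparing
the coefficients of $\epsilon\eta$ gives
$$\frac{d}{d\lambda}Y(u_\lambda)=\delta G_\lambda .$$
Both sides are polynomials in $\lambda$, and we integrate from $0$ to $1$.
\end{proof}

\begin{theorem}\label{thm:period}
The operator $\delta$ is a derivation of $m^K$, so that $m^K$ induces a
hypercommutative structure $m^\sigma$ on $H$. Every even $\tau\in H\otimes\fm$ is
the flat coordinate of some Maurer-Cartan element, and every Maurer-Cartan
element $\varphi$ with flat coordinate $\tau$ satisfies
$$P(\varphi)=J_{m^\sigma}(\tau).$$
In particular, $m^\sigma$ depends only on $\sigma$, and not on the choice of $R$.
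\end{theorem}

\begin{proof}
By parts (i) and (ii) of Lemma \ref{lm:graph},
$$J_{m^K}(t+\epsilon\,\delta t)=J_{m^K}(t)+\epsilon\,\delta J_{m^K}(t).$$
The coefficient of $z^{-1}$ in this identity says that $\delta$ is a derivation
of the primary operations. By Lemma \ref{lm:primary} it is a derivation of $m^K$.

Represent $\tau$ by an even cocycle $t\in A\otimes\fm$. Then $Y(t)=J_{m^K}(t)$ is
$\delta$-closed, with class $J_{m^\sigma}(\tau)$. The element $\varphi$ attached
to $t$ by Lemma \ref{lm:graph} is therefore a Maurer-Cartan element with flat
coordinate $\tau$.

Now let $\varphi$ be any Maurer-Cartan element with flat coordinate $\tau$.
Define $u$ by letting $z+u$ be the part of $R(ze^{\varphi/z})$ without negative
powers of $z$. Then $R(ze^{\varphi/z})=Y(u)$, and $u$ is a $\delta$-cocycle whose
class in $H[[z]]\otimes\fm$ is $\tau$. Hence $u=t+\delta b$ for some odd $b$. By
Lemma \ref{lm:graph} (iii),
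$$P(\varphi)=[Y(u)]=[Y(t)]=J_{m^\sigma}(\tau).$$
The last statement holds because periods do not involve $R$, and
$J_{m^\sigma}$ determines $m^\sigma$.
\end{proof}

Thus $m^\sigma$ is the structure whose $J$-function is Barannikov's period map in
flat coordinates. It follows that $m^\sigma$ is functorial in the following
sense. Let $A\to A'$ be a homomorphism of unital algebras which commutes with $D$
and with the splittings, and induces an isomorphism $H\to H'$. It carries
Maurer-Cartan elements to Maurer-Cartan elements and preserves their periods. So
it identifies $m^\sigma$ with $m^{\sigma'}$. For related invariance results, see
Cao and Zhou \cite{Cao-Zho} and Wen \cite{Wen}.

\section{Integrals and the K\"unneth formula}
\label{sec:kunneth}

The tensor product of two commutative $BV_\infty$ algebras is again one, with the
operator $D\otimes 1+1\otimes D'$. We identify its cohomology with $H\otimes H'$.
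Splittings $\sigma$ and $\sigma'$ of the factors give a splitting
$\sigma\otimes\sigma'$.

\begin{theorem}\label{thm:general}
For commutative $BV_\infty$ algebras $A$ and $A'$ with splittings $\sigma$ and
$\sigma'$, we have
$$m^{\sigma\otimes\sigma'}=m^\sigma\otimes m^{\sigma'}.$$
This equality is induced by an equality of differential hypercommutative
structures on $A\otimes A'$.
\end{theorem}

\begin{proof}
Choose $R=e^K$ and $R'=e^{K'}$ as in Lemma \ref{lm:trivial}. Then $R\otimes R'$
satisfies (\ref{eqn:R}) for $\sigma\otimes\sigma'$, and its logarithm is
$K\otimes 1+1\otimes K'$. By Theorem \ref{thm:period}, we may use this operator
to compute $m^{\sigma\otimes\sigma'}$. Proposition \ref{prop:tensor} gives
$m^{K\otimes 1+1\otimes K'}=m^K\otimes m^{K'}$, and we pass to cohomology.
\end{proof}

We turn to the setting of \cite{Bar-Kon, Man}. A \emph{DGBV algebra} is a
commutative $BV_\infty$ algebra with $D=\delta+z\Delta$. It has the
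\emph{$\partial\db$-property} if
\begin{equation}\label{eqn:ddbar}
\Img\delta\cap\Ker\Delta=\Img\delta\Delta=\Img\Delta\cap\Ker\delta .
\end{equation}
An \emph{integral} is an even linear form $\int:A\to\bk$ with
$$\int\delta a\cdot b=(-1)^{|a|+1}\int a\cdot\delta b,\qquad
\int\Delta a\cdot b=(-1)^{|a|}\int a\cdot\Delta b .$$
It is \emph{nondegenerate} if the pairing $g([a],[b])=\int ab$ on $H$ is
nondegenerate.

\begin{lemma}\label{lm:closed}
Let $A$ be a DGBV algebra with the $\partial\db$-property. Then every class in $H$
has a representative $x\in\Ker\delta\cap\Ker\Delta$, and $\sigma[x]=[x]$ defines a
splitting. If $A'$ also has the $\partial\db$-property, then so does
$A\otimes A'$, and its splitting is $\sigma\otimes\sigma'$. Nondegenerate
integrals on $A$ and $A'$ multiply to a nondegenerate integral on $A\otimes A'$.
\end{lemma}

\begin{proof}
Regard $A$ as a module over the exterior algebra on $\delta$ and $\Delta$. A
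complement of $\Ker\delta\Delta$ generates a free submodule $F$. Free modules
over this algebra are injective, so $A=F\oplus N$ with $\delta\Delta N=0$.
Condition (\ref{eqn:ddbar}) holds for $F$, and it holds for $N$ exactly when
$\delta$ and $\Delta$ vanish on $N$. So the $\partial\db$-property means that $A$
is the sum of a free module and a trivial one. Tensor products preserve this,
because the tensor product of a free module with any module is free.

The elements of $N$ supply the required representatives. Two representatives of
the same class differ by some $\delta\Delta y=D(\Delta y)$, so $\sigma$ is well
defined. If $x$ and $x'$ are killed by both operators, then so is $x\otimes x'$.
This identifies the splitting of $A\otimes A'$. The identities for the product of
the integrals follow from the sign rule, and its pairing is $g\otimes g'$.
\end{proof}

Let $A$ have the $\partial\db$-property and a nondegenerate integral. We recall
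the construction of \cite{Bar-Kon, Man}. Choose representatives
$t\in\Ker\delta\cap\Ker\Delta$ which depend linearly on $\tau\in H$. There is a
formal series $\Gamma=t+\Delta B$, with $B$ odd and of order at least two in
$\tau$, which solves
\begin{equation}\label{eqn:MC}
\delta\Gamma+\tfrac12\Delta(\Gamma^2)=0 .
\end{equation}
The \emph{potential}
$$\Phi_A(\tau)=\int\Big(\tfrac16\Gamma^3-\tfrac12\,\delta B\cdot\Delta B\Big)$$
satisfies the WDVV equations for the metric $g$. It defines the formal Frobenius
manifold of $A$.

We also recall the theorem of Kontsevich and Manin \cite{Kon-Man1, Kon-Man2}. Let
$\Phi$ be a formal solution of the WDVV equations on $(H,g)$ without terms of
degree less than three. Then there is a unique genus zero cohomological field
theory $I_n:H^{\otimes n}\to H^*(\Mb_{0,n})$ such that
$$\Phi(\tau)=\sum_{n\ge3}\frac{1}{n!}\int I_n(\tau,\dots,\tau).$$
The \emph{tensor product} $\Phi\boxtimes\Phi'$ of two potentials is the potential
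of the theory $I_n\cup I_n'$ on $(H\otimes H',g\otimes g')$. The rule
$$g(a_0,m_n^\Phi(a_1,\dots,a_n))=I_{n+1}(a_0,\dots,a_n)$$
defines a hypercommutative structure $m^\Phi$ on $H$. Its primary operations are
the Taylor coefficients of the gradient of $\Phi$, and by definition
\begin{equation}\label{eqn:KM}
m^{\Phi\boxtimes\Phi'}=m^\Phi\otimes m^{\Phi'}.
\end{equation}

\begin{proposition}\label{prop:potential}
Let $\sigma$ be the splitting of Lemma \ref{lm:closed}. Then
$m^{\Phi_A}=m^\sigma$.
\end{proposition}

\begin{proof}
Let $x\in(\Ker\delta\cap\Ker\Delta)\otimes\Lambda$ be one of the chosen
representatives, taken to be even. Let $\dot{B}$ be the derivative of $B$ in the
direction $[x]$. The identities for the integral give
$\int\delta\dot{B}\cdot\Delta B=\int\delta B\cdot\Delta\dot{B}$. Equation
(\ref{eqn:MC}) says that $\Delta(\frac12\Gamma^2-\delta B)=0$. Hence
\begin{equation}\label{eqn:gradient}
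\partial_{[x]}\Phi_A
=\tfrac12\int x\,\Gamma^2+\int\Delta\dot{B}\cdot\big(\tfrac12\Gamma^2-\delta B\big)
=\tfrac12\int x\,\Gamma^2 .
\end{equation}

Since $\Delta\Gamma=0$, formula (\ref{eqn:curv}) gives
$\kappa(\Gamma)=\delta\Gamma+\frac12\Delta(\Gamma^2)$. So $\Gamma$ is a
Maurer-Cartan element. The linear form $c\mapsto\int xc$ vanishes on the image of
$D$, and it sends $\sigma(h)$ to $g([x],h)$. As $\int x\,\Delta B=0$, we find
$$g([x],P(\Gamma))=\int x\cdot ze^{\Gamma/z}
=z\,g([x],1)+g([x],\tau)+\frac{1}{2z}\int x\,\Gamma^2+O(z^{-2}).$$
The pairing $g$ is nondegenerate, so $\Gamma$ has flat coordinate $\tau$. By
(\ref{eqn:gradient}), the coefficient of $z^{-1}$ in $P(\Gamma)$ is the gradient
of $\Phi_A$. Theorem \ref{thm:period} now shows that $m^\sigma$ and $m^{\Phi_A}$
have the same primary operations. They agree by Lemma \ref{lm:primary}.
\end{proof}

We can now prove the statement predicted by Barannikov and Kontsevich.

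\begin{theorem}\label{thm:BK}
Let $A$ and $A'$ be DGBV algebras with the $\partial\db$-property and with
nondegenerate integrals. Then
$$\Phi_{A\otimes A'}=\Phi_A\boxtimes\Phi_{A'}.$$
That is, the formal Frobenius manifold of $A\otimes A'$ is the tensor product of
the formal Frobenius manifolds of $A$ and $A'$.
\end{theorem}

\begin{proof}
By Lemma \ref{lm:closed}, Proposition \ref{prop:potential} applies to all three
algebras. Together with Theorem \ref{thm:general} and (\ref{eqn:KM}), it gives
$$m^{\Phi_{A\otimes A'}}=m^{\sigma\otimes\sigma'}=m^\sigma\otimes m^{\sigma'}
=m^{\Phi_A\boxtimes\Phi_{A'}}.$$
So the two potentials have the same gradient for the metric $g\otimes g'$. Both
vanish at the origin, and hence they are equal.
\end{proof}

For the applications we take $\bk=\mathbb{C}$. Let $X$ be a complex manifold with
a holomorphic volume form, and put
$$PV(X)=\bigoplus_{p,q}A^{0,q}(X,\Lambda^pT_X).$$
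This is a DGBV algebra with $\delta=\db$ and with $\Delta$ the divergence. If $X$
is compact and K\"ahler, it has the $\partial\db$-property, and Serre duality
provides a nondegenerate integral \cite{Bar-Kon}. We denote its cohomology by
$H_X$ and its potential by $\Phi_X$. On a product we use the product of the volume
forms, and we fix the sign of the integral so that it restricts to the product of
the integrals.

\begin{theorem}\label{thm:product}
For compact K\"ahler manifolds $X$ and $X'$ with holomorphic volume forms, we have
$\Phi_{X\times X'}=\Phi_X\boxtimes\Phi_{X'}$.
\end{theorem}

\begin{proof}
The exterior product $PV(X)\otimes PV(X')\to PV(X\times X')$ is a homomorphism of
DGBV algebras which preserves the integrals. By the K\"unneth theorem for
Dolbeault cohomology it is a quasi-isomorphism. Such a map carries the solution
$\Gamma$ of one algebra to a solution of the same kind for the other, and so it
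identifies the potentials \cite[Theorem 3.2]{Cao-Zho}. Now apply Theorem
\ref{thm:BK}.
\end{proof}

Tori and hyperk\"ahler manifolds contribute only their cohomology rings to such a
product. This is presumably well known, and we include the short proof.

\begin{lemma}\label{lm:cubic}
If $Z$ is a compact complex torus or a compact hyperk\"ahler manifold, then
$\Phi_Z(\tau)=\frac16\int\tau^3$.
\end{lemma}

\begin{proof}
On a torus we represent $\tau$ by a constant field $t$ and take $\Gamma=t$.

In the hyperk\"ahler case, the holomorphic symplectic form identifies $PV(Z)$ with
the algebra of differential forms. The integral becomes a constant multiple of
integration over $Z$. Up to sign, $\Delta$ becomes Koszul's operator
$[\iota,\partial]$, where $\iota$ is contraction with the Poisson bivector
\cite{Kos}. For a hyperk\"ahler metric, $\iota$ is a constant multiple of the
adjoint of multiplication by a parallel holomorphic form. So it commutes with
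$\db^*$ and with the Green operator $G$. By the K\"ahler identities, $\partial$
and $\Delta$ then anticommute with $\db^*G$ and kill harmonic forms.

Take $t$ harmonic, and define $\Gamma$ by Kuranishi's recursion
$$\Gamma=t-\tfrac12\,\db^*G\Delta(\Gamma^2).$$
Then $\Gamma-t\in\Img\Delta$. If $\Gamma$ is $\partial$-closed up to some order,
then $\Delta(\Gamma^2)=\pm\partial\iota(\Gamma^2)$ up to the next order. By
induction, both $\Delta(\Gamma^2)$ and $\Gamma-t$ are $\partial$-exact. In
particular $\Delta(\Gamma^2)$ has no harmonic part, so $\Gamma$ solves
(\ref{eqn:MC}). For harmonic $x$, Stokes' theorem gives
$\int x\,\Gamma^2=\int x\,t^2$. The lemma follows from (\ref{eqn:gradient}).
\end{proof}

Let $X$ be a compact K\"ahler manifold with a holomorphic volume form. By the
Beauville-Bogomolov theorem \cite{Bea}, it has a finite \'etale Galois cover
$$\widetilde{X}=Z\times Y_1\times\cdots\times Y_r ,$$
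where $Z$ is a product of a torus and hyperk\"ahler manifolds, and each $Y_i$ is
simply connected with holonomy $SU(n_i)$, $n_i\ge 3$. Let $\Pi$ be the Galois
group. We choose volume forms on the factors whose product is the pull-back of the
given form.

\begin{theorem}\label{thm:BB}
Extend $\Psi=\Phi_{Y_1}\boxtimes\cdots\boxtimes\Phi_{Y_r}$ by linearity over the
algebra $H_Z$ to a formal map
$$H_Z\otimes H_{Y_1}\otimes\cdots\otimes H_{Y_r}\to H_Z .$$
(For $r=0$ this means $\Psi(\tau)=\tau^3/6$.) Then $\Phi_X$ is the restriction of
$|\Pi|^{-1}\int_Z\Psi$ to the $\Pi$-invariant subspace.
\end{theorem}

\begin{proof}
The cohomological field theory of a cubic potential is
$I_n(b_1,\dots,b_n)=\int b_1\cdots b_n\in H^0(\Mb_{0,n})$, by the uniqueness in
the theorem of Kontsevich and Manin. By Lemma \ref{lm:cubic} and Theorem
\ref{thm:product}, the theory of $Z$ has this form. Taking the cup product with it
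amounts to extending scalars to $H_Z$ and integrating. So Theorem
\ref{thm:product} gives $\Phi_{\widetilde{X}}=\int_Z\Psi$.

Pull-back is a homomorphism of DGBV algebras $PV(X)\to PV(\widetilde{X})$. It
identifies $H_X$ with the invariant classes, multiplies integrals by $|\Pi|$, and
carries solutions of (\ref{eqn:MC}) to solutions. Hence $\Phi_{\widetilde{X}}$
restricts to $|\Pi|\,\Phi_X$.
\end{proof}

Finally, a \emph{Landau-Ginzburg model} $(X,f)$ will mean a complex manifold $X$
with a holomorphic volume form and a holomorphic function $f$ whose critical set
is compact. Its DGBV algebra is $PV(X)$, with $\delta$ the sum of $\db$ and
contraction with $df$. The cohomology is the hypercohomology of the Koszul complex
of $df$, so it is finite dimensional. We assume that it is nonzero. The
$\partial\db$-property is not required here. For the construction of splittings
and of Frobenius manifolds in this setting, see Li and Wen \cite{Li-Wen}.

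\begin{theorem}\label{thm:LG}
Let $(X,f)$ and $(X',f')$ be Landau-Ginzburg models with splittings $\sigma$ and
$\sigma'$. Then the exterior product of $\sigma$ and $\sigma'$ is a splitting for
$(X\times X',f+f')$, and its hypercommutative structure is
$m^\sigma\otimes m^{\sigma'}$.
\end{theorem}

\begin{proof}
The exterior product $PV(X)\otimes PV(X')\to PV(X\times X')$ is a homomorphism of
DGBV algebras, and its target is the completed tensor product of two complexes of
nuclear Fr\'echet spaces. Their cohomology is finite dimensional, so their
differentials have closed range. By Grothendieck's K\"unneth theorem
\cite[Chapter IX]{Dem}, the exterior product therefore induces an isomorphism on
cohomology. It carries $\sigma\otimes\sigma'$ to a splitting. The result follows
from Theorem \ref{thm:general} and the functoriality noted at the end of
\S\ref{sec:period}.
\end{proof}

\end{document}
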